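\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}
\title{Exact tri-critical point of rupture in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that disorder drives rupture through a tri-critical point in every
dimension, for a load-conserving fiber bundle with limited stress amplification.
For any symmetric finite-range transfer kernel and uniformly distributed
strengths, we obtain the stress-strain curve up to its maximum exactly, in terms
of self-avoiding walks. This gives the tri-critical line and its exponents. The
mean-field point splits in two: under imposed strain, the damage jumps only below
a second, strictly smaller disorder. We prove that this second transition is sharp
for concave strength distributions and all local transfer rules with diminishing
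increments, and we find its non-classical exponents in a planar case.
\end{abstract}
\maketitle

Whether a heterogeneous solid gives warning before it breaks depends on its
disorder and on how it concentrates stress. Andersen, Sornette and Leung
\cite{ASL} proposed that, when stress amplification is limited, a tri-critical
point separates abrupt rupture at weak disorder from critical rupture at strong
disorder. Their evidence was the democratic fiber bundle \cite{Daniels} and
simulations of a spring-block network. The mean-field part of this picture has
since been developed in detail \cite{Comment,PH,RMP}. Much less is established in
finite dimensions. When a crack passes its whole load to its tips, the strength of
a chain of fibers sinks with size toward that of the weakest ones \cite{LLS,PH},
and the critical behavior of fuse networks appears to be a finite-size crossover
\cite{Shekhawat}. For intermediate load sharing, the phase boundaries come mainly
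from simulations \cite{Mixed,Raischel,Roy}. We know of no exact determination of
the tri-critical point, nor a proof of its existence, with short-range stress
concentration in dimension $d\ge2$. Here we locate it exactly in every dimension.
We also show that a second transition lies inside the abrupt regime, and prove
that it is sharp.

We begin with the democratic model, which fixes the notation. It has $N$ fibers of
unit stiffness, with independent strengths $X_i$ of cumulative distribution $P$.
At strain $\epsilon$ the mean force per fiber is $\phi(\epsilon)$, where
$\phi(x)=x[1-P(x)]$. For strengths uniform on $[x_1,x_1+\Delta]$ with $x_1>0$,
$\phi$ coincides on this interval with a parabola whose apex is at
$x^*=(x_1+\Delta)/2$. If $\Delta>x_1$, a finite fraction of the fibers fails
before the apex is reached, and the breaking rate diverges with exponent $1/2$. If
$\Delta\le x_1$, the force peaks at $x_1$. The mean-field tri-critical point is
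thus $\Delta=x_1$ \cite{ASL}.

We now place the fibers on a periodic lattice of $N=L^d$ sites. When the set $B$
is broken, an intact fiber $i$ carries the load $\epsilon a_i(B)$, with
\begin{equation}
a_i(B)=1+\sum_{j\in B}g(i-j),
\label{rule}
\end{equation}
and it fails once this load reaches $X_i$. The kernel $g(j)=g(-j)\ge0$ has
$g(0)=0$, finite range $R$ and total weight $G=\sum_jg(j)\in(0,1]$. It is
otherwise arbitrary, and $g_0$ denotes its smallest nonzero value. The total force
is $F=\epsilon K(B)$, with stiffness
\begin{equation}
K(B)=\sum_{i\notin B}a_i(B)=N-(1-G)|B|-\sum_{i,j\in B}g(i-j).
\label{stiff}
\end{equation}
Each failure lowers $K$ by an amount between $1-G$ and $1+G$. When $F$ is imposed,
$\epsilon=F/K(B)$, so the load that intact neighbors do not take is spread over
the whole bundle, much as in the mixed-mode rule of Ref.~\cite{Mixed}. The case
$g=0$ would be the democratic model. For nearest neighbors and $G=1$, an isolated
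break gives all its load to its $2d$ neighbors, as in local load sharing. No
crack, however, raises a load beyond $(1+G)\epsilon$.

At fixed $\epsilon$, start from $B_0=\emptyset$ and obtain $B_{t+1}$ by breaking
all fibers overloaded in $B_t$. Loads increase with $B$. The limit $B(\epsilon)$
is therefore the smallest stable set, does not depend on the order of the
failures, and grows with $\epsilon$. On the infinite lattice we define the damage
$m(\epsilon)=\Prob(0\in B)$ and the stress $\sigma(\epsilon)=\epsilon k(\epsilon)$,
where
\begin{equation}
k=1-(1-G)m-\sum_jg(j)\,\Prob(0,j\in B)
\label{k}
\end{equation}
is the mean stiffness per site. Let $\ell$ be the load that fiber $0$ would carry
if it were unbreakable. This load is independent of $X_0$. The true fiber survives
exactly when $X_0>\ell$, and it then carries $\ell$. Hence
\begin{equation}
m=\langle P(\ell)\rangle,\qquad \sigma=\langle\phi(\ell)\rangle .
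\label{cavity}
\end{equation}
In each sample, $\ell$ is nondecreasing in $\epsilon$ and lies in
$[\epsilon,(1+G)\epsilon]$.

The solution involves three sums over walks. Give each bond $(i,j)$ the weight
$ug(i-j)$, and each graph the product of the weights of its bonds. Let $\chi(u)$
be the total weight of the self-avoiding walks from $0$, the empty walk included.
Let $Z_j(u)$ be that of the pairs of disjoint self-avoiding walks from $0$ and
from $j$. Let $M_j(u)$ be that of the pairs which meet and coincide from their
first common site on, shared bonds being counted once. Set
\begin{equation}
W_1=(1-G)\chi+\sum_jg(j)M_j,\qquad W_2=\sum_jg(j)Z_j .
\end{equation}
These power series have nonnegative coefficients. A self-avoiding walk cannot
reverse its last step, so $\chi$ converges for $u(G-g_0)<1$, and in particular
beyond $u=1/G\ge1$. The same holds for $Z_j\le\chi^2$ and $M_j\le\chi^3$.

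\medskip\noindent{\it Result 1.} Let the strengths be uniform on
$[x_1,x_1+\Delta]$, and put $h=(\epsilon-x_1)/\Delta$ and $u=\epsilon/\Delta$. For
$x_1\le\epsilon\le\epsilon_0\equiv(x_1+\Delta)/(1+G)$,
\begin{equation}
m=h\,\chi(u),\qquad \sigma=\epsilon\,[\,1-hW_1(u)-h^2W_2(u)\,].
\label{exact}
\end{equation}
The equation
\begin{equation}
\Delta_*=x_1W_1(x_1/\Delta_*)
\label{tri}
\end{equation}
has a unique solution, and $\Delta_*>x_1$. Under a slowly increasing force the
following holds, with limits in probability as $L\to\infty$.

(i) For $\Delta\le\Delta_*$, the strength per fiber tends to $x_1$, and the
fraction of fibers broken before the collapse tends to zero.

(ii) For $\Delta>\Delta_*$, these quantities tend to $\sigma_*>x_1$ and $m_*>0$,
the values of (\ref{exact}) at the maximum of $\sigma$. The limiting breaking rate
diverges as $dm/d\sigma\propto(\sigma_*-\sigma)^{-1/2}$.

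(iii) As $\Delta\downarrow\Delta_*$, $m_*\propto\Delta-\Delta_*$ and
$\sigma_*-x_1\propto(\Delta-\Delta_*)^2$.
\medskip

To derive (\ref{exact}), note that no load exceeds $x_1+\Delta$ when
$\epsilon\le\epsilon_0$. The probability that $X_i\le\epsilon a_i(B)$ is then
linear in $B$:
\[
f_i(B)\equiv P(\epsilon a_i(B))=h+u\sum_{j\in B}g(i-j).
\]
We can thus use the construction of Kempe, Kleinberg and Tardos \cite{KKT}, whose
link with self-avoiding paths is known in the theory of social networks
\cite{Goyal}. Independently, let each site $i$ be a seed with probability $h$,
point to $j$ with probability $ug(i-j)$, or be inert with probability
$1-h-uG\ge0$. Break the seeds at the first step, and afterwards every site that
points to a broken one. In this process, as in the original one, the first step
breaks each site with probability $h$. Given the past, the sites intact after step
$t\ge1$ fail independently at the next step, with probabilities
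$[f_i(B_t)-f_i(B_{t-1})]/[1-f_i(B_{t-1})]$. The two processes therefore have the
same law.

A site breaks exactly when its chain of pointers ends at a seed. Such a chain is a
self-avoiding walk, and different chains from one site exclude each other, so
$m=h\chi$. Two chains either merge and share one seed, or stay disjoint and use
two. Thus $\Prob(0,j\in B)=hM_j+h^2Z_j$, and (\ref{k}) gives (\ref{exact}). The
linearity of $m$ in $h$ has a known counterpart in the random-field Ising chain
with a flat field distribution \cite{SSD}.

By (\ref{exact}), the tangent modulus just after the first failures is
$1-uW_1(u)$, with $u=x_1/\Delta$. A second expression follows from
(\ref{cavity}). Since $P$ is linear and $\phi$ is quadratic on the range of
$\ell$,
\[
\sigma=(x_1+\Delta m)(1-m)-\mathrm{Var}(\ell)/\Delta .
\]
The pointer construction with site $0$ inert gives
$\mathrm{Var}(\ell)=\epsilon^2hV(u)+O(h^2)$. Here
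$V=\sum_{i,j}g(i)g(j)M^0_{ij}$, and $M^0_{ij}$ is the weight of the merging pairs
that start from $i$ and $j$ and avoid $0$. Differentiating at $\epsilon=x_1$, we
find
\begin{equation}
1-uW_1(u)=(1-u)\chi(u)-u^2V(u)
\label{slope}
\end{equation}
for $u<1/G$, and by continuity for $u=1/G$. The left side decreases strictly from
$1$, and the right side is negative at $u=1$. There is hence a single root, which
lies below $1$. This proves the assertion on (\ref{tri}).

Next we find the global maximum of $\sigma$. If $\Delta\le x_1$, $\phi$ is
nonincreasing beyond $x_1$, and (\ref{cavity}) gives
$\sigma(\epsilon)\le\phi(\epsilon)<x_1$ for all $\epsilon>x_1$. If $\Delta>x_1$,
then $x_1<x^*\le\epsilon_0$. By (\ref{cavity}), $\sigma$ is nonincreasing for
$\epsilon\ge x^*$, so the maximum falls within the exactly solved range. In that
range, $\epsilon hW_1$ and $\epsilon h^2W_2$ are products of nonnegative,
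nondecreasing, convex functions of $\epsilon$. Therefore
$\sigma''\le-2W_1/\Delta<0$. Moreover, for $h>0$,
\[
\sigma'=k-u(W_1+2hW_2)-u(hW_1'+h^2W_2')<k-u(1-k)/h .
\]
At $\epsilon=x^*$ we have $h+u=1$ and $k\le\phi(x^*)/x^*=1-h$, so the left
derivative of $\sigma$ is negative there. It follows that $\sigma$ has a unique
maximizer $\epsilon_*$, and stays bounded away from its maximum outside any
neighborhood of $\epsilon_*$. For $\Delta\le\Delta_*$, $\epsilon_*=x_1$. For
$\Delta>\Delta_*$, $\epsilon_*$ lies in $(x_1,x^*)$ and the maximum is quadratic.
Since $m'>0$, this gives the square-root law in (ii). Finally, (\ref{exact}) is
analytic in $\epsilon$ and $\Delta$, $\sigma''<0$, and $\sigma'(x_1)$ has a simple
zero at $\Delta_*$. The implicit function theorem gives
$\epsilon_*-x_1\propto\Delta-\Delta_*$, and with it (iii).

It remains to relate this curve to a finite sample under imposed force. Let
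$\sigma_L(\epsilon)=\epsilon K(B(\epsilon))/N$. If $N\sigma_L(\epsilon)\ge F$,
every subset of $B(\epsilon)$ has strain $F/K\le\epsilon$. By induction, the
failures caused by $F$ stay inside $B(\epsilon)$. Conversely, if they stop at a
set $B'$ with intact fibers left, $B'$ is stable at the strain
$\epsilon_F=F/K(B')$. It then contains $B(\epsilon_F)$, so
$N\sigma_L(\epsilon_F)\ge F$ and the two sets are equal. Thus $\epsilon_F$ is the
smallest strain at which $\sigma_L\ge F/N$. The strength per fiber is
$\sup\sigma_L$, and a larger force breaks every fiber.

For fixed $t$, the state of a site in $B_t$ depends on finitely many strengths, so
$|B_t|/N$ and $K(B_t)/N$ converge to their infinite-lattice means. As
$K(B)\le K(B_t)$, letting $t\to\infty$ gives
$\sigma_L(\epsilon)\le\sigma(\epsilon)+o(1)$ in probability at every $\epsilon$.
For $x_1<\epsilon\le\epsilon_0$, the mean fraction broken after step $t$ is at
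most $h\sum_{n\ge t}(uG)^n\le(uG)^t$, uniformly in $L$. In this range, therefore,
$\sigma_L\to\sigma$ and $|B|/N\to m$. Now $\sigma_L/\epsilon$ is nonincreasing and
vanishes beyond $x_1+\Delta$, so a finite grid of strains controls the supremum of
$\sigma_L$ on any interval. Consequently the strength tends to
$\sigma(\epsilon_*)$, and the strain just before the collapse tends to
$\epsilon_*$. At a smaller force, $\epsilon_F$ tends to the corresponding point on
the rising branch of $\sigma$. Since $|B(\epsilon)|$ is monotone, (ii) follows.

In case (i), the last equilibrium has $F\ge Nx_1$ and $\epsilon_F\to x_1$. Thus
$K/N\to1$, and only $o(N)$ fibers have $X_i\le\epsilon_F$. Every other broken
fiber has a broken neighbor, and so contributes at least $g_0$ to the last sum in
(\ref{stiff}). Hence $|B|=o(N)$, which completes the proof of Result 1.

Take for example a chain with $g(\pm1)=G/2$. With $z=uG/2$, one has
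$\chi=(1+z)/(1-z)$ and $M_{\pm1}=2z/(1-z)$, whence
\begin{equation}
\Delta_*/x_1=\tfrac14\left(2-G+\sqrt{4+4G+9G^2}\right).
\end{equation}
On the square lattice with nearest-neighbor transfer and $G=1$, Eq.~(\ref{tri})
reads $8z^2+24z^3+104z^4+264z^5+\dots=1$, with $z=x_1/4\Delta_*$. For a general
kernel, put $D=\Delta_*/x_1$ and $g_2=\sum_jg(j)^2$. Equation (\ref{slope}) gives
$D(D-1)=V/\chi$, and
\begin{equation}
g_2\,(1-G/D)\;\le\;D(D-1)\;\le\;g_2\,(1-G/D)^{-2}.
\label{bounds}
\end{equation}
The lower bound uses $V\ge g_2$ and $\chi\le(1-uG)^{-1}$. For the upper bound,
bound the shared part of a merging pair by $\chi$, and replace its two legs by
unrestricted walks. This gives $V\le\chi\|g*\Gamma\|_2^2$, with
$\Gamma=\sum_nu^ng^{*n}$, and Young's inequality gives
$\|g*\Gamma\|_2^2\le g_2(1-uG)^{-2}$. In particular $(D-1)^3\le Dg_2$. Local
stress concentration always widens the abrupt regime, and the value $\Delta=x_1$
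of Ref.~\cite{ASL} is recovered when the transfer is spread over many fibers.

We next impose the strain, as was done in the simulations of Ref.~\cite{ASL}. Only
local avalanches can then make the damage jump, and we can treat a much larger
class of models. Let $a_i(B)$ be translation invariant and depend only on the
neighbors of $i$. These form a finite symmetric set of range $R$, which includes
the nearest neighbors, and $d\ge2$. We assume that $a_i(\emptyset)=1$, that any
broken neighbor makes $a_i>1$, and that $a_i$ is nondecreasing and
{\it submodular}. The last word means that the increase caused by one more break
can only become smaller when more fibers are already broken. Rule (\ref{rule})
qualifies, and so does any version of it capped at a fixed level above $1$, as by
friction. Let $P(x)=Q((x-x_1)/\Delta)$, where the distribution function $Q$
vanishes for $t\le0$ and is concave for $t\ge0$, with finite slope $Q'(0)$. This
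covers all bounded nonincreasing densities above the cutoff. Define the jump
$\theta=\lim_{\epsilon\downarrow x_1}m(\epsilon)$, and let $C$ be the avalanche
caused at $\epsilon=x_1$ by breaking fiber $0$.

\medskip\noindent{\it Result 2.} There is a disorder $\Delta_c\in(0,\infty)$ with
the following properties.

(i) For $\Delta>\Delta_c$, $m=O(\epsilon-x_1)$ and the radius of $C$ has an
exponential tail. The mean size $\langle|C|\rangle$ diverges as
$\Delta\downarrow\Delta_c$.

(ii) For $\Delta<\Delta_c$, $\theta\ge c\,(\Delta_c-\Delta)$, with a constant
$c>0$.

(iii) For every $\Delta$, $m(\epsilon)$ is continuous at all $\epsilon>x_1$.
\medskip

There is thus no intermediate phase, and a macroscopic jump can occur only at the
onset of damage. Sharpness is known for other monotone systems \cite{Sharp}, but
we are not aware of a theorem that covers these avalanches. We follow the strategy
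of Duminil-Copin and Tassion for percolation \cite{DCT}. It needs an inequality of
Simon--Lieb type, which is not obvious here: a fiber that has survived one load
can be {\it more} likely to fail under the next increment. We obtain it by
combining the threshold reflection of Mossel and Roch \cite{MR} with Harris'
inequality \cite{Harris}.

Represent the strengths by independent variables $U_i$, uniform on $(0,1)$, so
that $i$ fails when $U_i\le f_i(B)=P(\epsilon a_i(B))$. For $\epsilon\ge x_1$,
$f_i$ is nondecreasing and submodular, because $Q$ is nondecreasing and concave.
Put $h=f_i(\emptyset)$. Write $[A]_S$ for the final broken set when $A$ is broken
initially and only fibers of $S$ may fail, and $[A]$ when all may fail. For a
finite $S\ni0$ and $j\notin S$, let $\tau_S(j)$ be the probability that
$0\in[\{j\}]_S$ when $f$ is replaced by $f-h$. We claim that for every $A$
disjoint from $S$,
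\begin{equation}
\Prob\big(0\in[A],\ 0\notin[\emptyset]_S\big)\le
\sum_{j\notin S}\Prob(j\in[A])\,\tau_S(j).
\label{key}
\end{equation}

By monotone convergence it suffices to treat a finite system. Order the failures
as follows. Relax $S$ completely. Then break one fiber outside $S$, the first in a
fixed list that is still intact and either belongs to $A$ or is overloaded. Relax
$S$ again, and repeat. On the event in (\ref{key}), fiber $0$ fails in the
relaxation that follows some $j\notin S$.

Fix $j$, and condition on the history up to its failure. Let $B^-$ be the broken
set just before it. The variables $U_i$ with $i\in S\setminus B^-$ are then
independent and uniform on $(f_i(B^-),1)$. If $T$ is the set broken since,
including $j$, such a fiber fails when
\[
U_i-f_i(B^-)\le f_i(B^-\cup T)-f_i(B^-).
\]
Replacing the left side by $1-U_i$ does not change the conditional law. By
submodularity, the right side is at most $f_i(T)-h$. Let $E_j$ be the event that
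$0\in[\{j\}]_S$ for the thresholds $1-U_i$ and the functions $f_i-h$. By induction
on the steps of the relaxation, the conditional probability that $0$ fails in it
is at most that of $E_j$. The contribution of $j$ is therefore at most
$\Prob(j\in[A],\,E_j)$. The first of these two events is decreasing in the $U_i$.
The second is increasing, and has probability $\tau_S(j)$. By Harris' inequality
they are negatively correlated, which proves (\ref{key}).

Set $\psi(S)=\sum_{j\notin S}\tau_S(j)$, a finite sum. At $\epsilon=x_1$ we have
$h=0$ and $f_i=Q(\beta[a_i-1])$, with $\beta=x_1/\Delta$, and $\psi(S)$ is
continuous and nondecreasing in $\beta$. At this strain, define
\[
\beta_c=x_1/\Delta_c=\sup\{\beta:\ \psi(S)<1\text{ for some finite }S\ni0\},
\qquad \pi_n=\Prob(0\in[\Lambda_n^c]),
\]
where $\Lambda_n=\{-n,\dots,n\}^d$ and $\Lambda_n^c$ is its complement. The choice
$S=\{0\}$ shows that $\beta_c>0$.

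For $\beta<\beta_c$, take $S$ with $\psi(S)<1$, and $r$ such that $\Lambda_r$
contains $S$ and its neighbors. Inequality (\ref{key}) with $A=\Lambda_n^c$ gives
$\pi_n\le\psi(S)\pi_{n-r}$ for $n\ge r$. So $\pi_n$ decays exponentially, and so
does $\Prob(j\in C)\le\pi_{|j|-1}$, where $|j|$ is the maximum norm. For large
$\beta$ this is impossible, since the fibers that yield to any single broken
neighbor percolate. Hence $\beta_c<\infty$. For $\epsilon$ slightly above $x_1$,
$\psi(S)$ remains below $1$. Then (\ref{key}) with $A=\emptyset$ gives
$m\le|S|h+\psi(S)m$, so $m=O(h)=O(\epsilon-x_1)$. At $\beta_c$, continuity gives
$\psi(\Lambda_n)\ge1$ for all $n$. By translation invariance, each shell
$\Lambda_{n+R}\setminus\Lambda_n$ then contributes at least $1$ to
$\langle|C|\rangle$, which is infinite. Being a supremum of continuous
nondecreasing functions of $\beta$, it diverges as $\beta\uparrow\beta_c$. This
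proves (i).

Now let $\beta_c\le\beta\le2\beta_c$, and condition on the set $B=[\Lambda_n^c]$,
with $0\notin B$. The intact fibers have independent $U_i$, uniform on
$(f_i(B),1)$. Raise $\beta$ by $\delta$. By concavity, the hazard rate $Q'/(1-Q)$
is bounded below by a positive constant on any bounded interval where $Q<1$. Each
intact fiber with a broken neighbor thus becomes overloaded with probability at
least $c'\delta+o(\delta)$, where $c'>0$ does not depend on $n$ or $\beta$. Two of
them do so together with probability $O(\delta^2)$.

If $0$ has a broken neighbor, it therefore fails at rate at least $c'$. Otherwise
$0$ belongs to the finite set $S$ of intact fibers with no broken neighbor, whose
$U_i$ are unconditioned. Every $j\notin S$ adjacent to $S$ is intact and has a
broken neighbor. Its failure brings down $0$ with probability at least
$\tau_S(j)$. So $0$ again fails at rate at least $c'\psi(S)\ge c'$. Averaging over
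$B$, we get $d\pi_n/d\beta\ge c'(1-\pi_n)$, and thus for all $n$
\begin{equation}
\pi_n\ge1-e^{-c'(\beta-\beta_c)} .
\label{lower}
\end{equation}

To turn (\ref{lower}) into a jump, we show that a small density of weak fibers has
the same effect as a broken boundary. Let $\epsilon>x_1$, with $0<h<1$ (the case
$h=1$ is trivial). The process is equivalent to one started from a random set $H$
of density $h$, with independent uniform thresholds and the functions
$(f_i-h)/(1-h)$. Let $\rho(A)$ be the probability that $0$ fails in this process
when it starts from $A$. The theorem of Mossel and Roch \cite{MR} concerns finite
systems with independent uniform thresholds and nondecreasing submodular functions
that vanish on $\emptyset$. It states that the mean of any nondecreasing
submodular function of the final set is submodular in the initial set. Hence
$\rho$ is submodular, also on the infinite lattice by monotone convergence. Adding
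the sites of a finite set $T$ one at a time, we deduce that for fixed $A$
\[
\langle\rho(A\cup(H\cap T))\rangle-\rho(A)\ge h\,[\rho(A\cup T)-\rho(A)].
\]
Put $m_n^-=\langle\rho(H\cap\Lambda_n)\rangle$ and
$m_n^+=\langle\rho(H\cup\Lambda_n^c)\rangle$, so that $m_n^-\le m\le m_n^+$. Take
$A=H\cap\Lambda_n$ and $T=\Lambda_{n+R}\setminus\Lambda_n$. Breaking all of $T$
affects $\Lambda_n$ exactly as breaking $\Lambda_n^c$ does. Hence
$m^-_{n+R}-m^-_n\ge h(m^+_n-m^-_n)$. Since $m_n^+$ is nonincreasing in $n$,
iteration yields
\begin{equation}
0\le m_n^+-m\le m_n^+-m_n^-\le(1-h)^{\lfloor n/R\rfloor}.
\label{screen}
\end{equation}
Each $m_n^+$ involves finitely many strengths, so it is continuous and
nondecreasing in $\epsilon\ge x_1$, and it equals $\pi_n$ at $x_1$. The locally
uniform convergence in (\ref{screen}) proves (iii). It also gives
$\theta=\inf_{\epsilon>x_1}\inf_nm_n^+=\inf_n\pi_n$. Together with (\ref{lower})
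and monotonicity in $\beta$, this proves (ii).

For the linear rule (\ref{rule}) and any such $Q$, Result 2 determines how the
stress-strain curve leaves the elastic line. By (\ref{k}), $\sigma$ is continuous
wherever $m$ is, and $1-k\ge g_0(m-h)$. For $\Delta<\Delta_c$, the stress
therefore drops at $x_1$ by at least $g_0\theta x_1$. For $\Delta>\Delta_c$,
\begin{equation}
\sigma'(x_1^+)=1-\beta\,Q'(0)\,W,\qquad
W=\Big\langle(1-G)|C|+\sum_{i,j\in C}g(i-j)\Big\rangle ,
\label{general}
\end{equation}
where $W$ is the mean stiffness lost in one avalanche. Indeed, by (\ref{key}),
restricting the process to a box of size $n$ changes the probabilities in
(\ref{k}) by $O(h)\,\psi(\Lambda_n)$. As $\epsilon\downarrow x_1$, the last factor
tends to a value at most $|\Lambda_{n+R}|\pi_n$, which vanishes as $n\to\infty$.
Within a box, only configurations with a single seed contribute to first order in
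$h$. Summing over the position of this seed gives $1-k=hW+o(h)$, and hence
(\ref{general}).

For $\beta<\beta_c$, $W$ is positive and nondecreasing in $\beta$, and the
exponential tails make it continuous. It diverges at $\beta_c$, because
$W\ge g_0(\langle|C|\rangle-1)$. The modulus (\ref{general}) thus changes sign at
exactly one disorder $\Delta_*$, and $\Delta_*>\Delta_c$. For uniform strengths
this is the root of (\ref{tri}). In that case the pointer construction gives
$\langle|C|\rangle=\chi(1/G)<\infty$ at $\Delta=Gx_1$, so that
\begin{equation}
0<\Delta_c<Gx_1\le x_1<\Delta_* .
\end{equation}
The mean-field value lies strictly between the two transitions. The peak of the
stress-strain curve is smooth for $\Delta>\Delta_*$, is a corner for
$\Delta_c<\Delta\le\Delta_*$, and is followed by a finite drop for
$\Delta<\Delta_c$.

Percolation theory gives $\Delta_c$ exactly in two planar cases. For
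$Q(t)=1-e^{-t}$ and the linear rule, $1-f_i$ factorizes over the broken neighbors
of $i$. Avalanches are then clusters of bond percolation \cite{KKT}, with bond
probabilities $1-e^{-\beta g(i-j)}$. On the square lattice with $g=G/4$ on nearest
neighbors, the threshold $1/2$ \cite{Harris,Kesten} gives
$\Delta_c=Gx_1/(4\ln2)$, and $\theta$ vanishes continuously there. Consider next
the triangular lattice, with uniform strengths and an amplification that saturates
at $\bar a>1$ as soon as one neighbor is broken. Avalanches now spread through
exactly those fibers with $X_i\le\bar ax_1$, which is site percolation at density
$\min\{1,(\bar a-1)\beta\}$. The threshold $1/2$ and the exponents proved by
Smirnov and Werner \cite{SW} give
\begin{equation}
\Delta_c=2(\bar a-1)x_1,\qquad
\theta=(\Delta_c-\Delta)^{5/36+o(1)},\qquad
\langle|C|\rangle=(\Delta-\Delta_c)^{-43/18+o(1)},
\end{equation}
as $\Delta_c$ is approached from below and from above, respectively. The exponents
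at $\Delta_c$ can thus be non-classical, whereas those of Result 1 are the same in
every dimension.

These results depend on the limited amplification. They concern scalar load
sharing, and do not explain the continuously varying exponent reported for the
spring-block network \cite{ASL}. The complete solution under imposed force is for
uniform strengths. For other concave distributions, (\ref{general}) decides
whether the first failures are stable, but a higher maximum may follow, as already
happens in mean field \cite{Comment}. We have shown that $\theta$ vanishes
continuously at $\Delta_c$ only in the two planar cases.

The separation of the two transitions has a practical meaning for failure
prediction. Between $\Delta_c$ and $\Delta_*$, the same bundle degrades
continuously in a stiff testing machine, yet collapses under a dead load with a
vanishing fraction of prior damage. Gradual damage in a strain-controlled test is
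therefore no guarantee of precursors in service. Equation (\ref{general}) gives
the criterion for a stable onset of damage in terms of quantities that such a test
can measure: the density of strengths at the cutoff, and the mean stiffness lost
in one of the first avalanches.

\end{document}
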